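\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{SPLIT, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kifer's sum-product limit theorem (SPLIT) asserts the asymptotic normality of
\[
N^{-1/2}\sum_{n=0}^N\big(X_1(q_1(n))\cdots X_\ell(q_\ell(n))-a_1\cdots a_\ell\big),
\]
where the $X_j$ are bounded, stationary, exponentially $\alpha$-mixing processes
with means $a_j$, the function $q_1$ is linear, and each further $q_j$ grows much
faster than the previous one. We give a short proof. The variables read at
nonlinear times are exchanged one by one for independent copies, and the
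fundamental theorem of calculus bounds the cost of each exchange by a mixing
coefficient. What remains is an ordinary sum of a stationary sequence. The proof
uses no martingales, dependency graphs or moments above the second, and it gives
the functional theorem as well. We also treat two linear terms, where we correct
the formula for the variance.
\end{abstract}

\section{Introduction}\label{sec1}

Bergelson's polynomial ergodic theorem \cite{Be} is a law of large numbers for
products $T^{q_1(n)}f_1\cdots T^{q_\ell(n)}f_\ell$. The matching central limit
theorem was found by Kifer \cite{Ki1}, who called it SPLIT. It concerns the sums
\begin{equation}\label{1.1}
\frac1{\sqrt N}\sum_{n=0}^N\Big(\prod_{j=1}^\ell X_j(q_j(n))-\prod_{j=1}^\ell EX_j(0)\Big)
\end{equation}
for bounded stationary $\alpha$-mixing processes $X_j$ and times such as
$q_j(n)=n^j$. It applies to Markov chains with the Doeblin property and to
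hyperbolic or expanding maps with Gibbs measures, where it describes the
fluctuations of the number of multiple recurrences. The difficulty is that the
times in different summands interlace, so no cut of the time axis separates the
early summands from the late ones.

Several proofs of theorems of this kind are known. The original one estimates
second and fourth moments case by case, and then expands the characteristic
functions of long blocks to order $N^{1/2+\varepsilon}$ (see also the journal
version \cite{Ki2}). Kifer and Varadhan \cite{KV} decompose the summand according
to its last variable, construct a martingale approximation for each piece, and
compute the limiting covariances. Hafouta \cite{Ha1} (see also \cite{HK})
exhibits, under $\phi$-mixing, a local dependence structure to which Stein's
method applies. In \cite{Ha2} he combines this structure with Gorchakov's bound on
cumulants of all orders, and for products this works under $\alpha$-mixing. A
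general moment method for such structures is given in \cite{FK}. The later results
go beyond SPLIT in several directions. All these methods analyze the interlaced
sum itself, and all need a separate computation of its variance.

We remove the interlacing at the outset. For $N^{1-\gamma}<n\le N$, with $\gamma$
as in the growth conditions below, the nonlinear times are far from each other and
come after all the linear ones. So the last variable is a single real number, well
separated from the rest. A Lipschitz function of one real number is an integral of
indicators, and hence $\alpha$-mixing lets us exchange this variable for an
independent copy, however it is entangled with the earlier ones. Repeating the
step turns \eqref{1.1} into a normalized sum of the stationary sequence
$X_1(q_1(n))Z_n$, centered, with i.i.d.\ multipliers $Z_n$. This takes two short
lemmas. The variance can then be read off, and the first lemma, used again,
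reduces the stationary sum to a sum of i.i.d.\ variables.

The tools are not new. Lemma \ref{lem3.1} is a dual form of the coupling of real
$\alpha$-mixing variables due to Bradley \cite{Br} and Rio \cite{Ri}; see also
\cite{DP}. Exchanging variables one by one goes back to Lindeberg, and successive
approximation by independent variables to Berkes and Philipp \cite{BP}. The blocks
in Section \ref{sec4} are Bernstein's. The ordering of the times was noticed in
\cite{Ki1}. Under stronger mixing assumptions, comparisons with independent copies
appear in \cite[Section 3]{Ha1} and in \cite{Ki3}, where the variables at
nonlinear times are made i.i.d.\ in the study of Erd\H os--R\'enyi laws. Our
contribution is the observation that scalar exchanges suffice for SPLIT, so that
they reduce it to the classical case under its original hypotheses.

\section{Preliminaries and main results}\label{sec2}

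We keep the hypotheses of \cite{Ki1}. Let $X_j(t)$, $t=0,1,\dots$, $1\le j\le\ell$,
be real processes on $(\Omega,\cF,P)$, each of them stationary, with
$|X_j(t)|\le D$ for some $D\ge1$. Let $\cF_{kl}\subset\cF$,
$-\infty\le k\le l\le\infty$, be $\sigma$-algebras which increase with the interval
$[k,l]$. Put
\begin{align*}
\alpha(n)&=\sup\big\{|P(A\cap B)-P(A)P(B)|:\ k\ge0,\ A\in\cF_{-\infty,k},\
B\in\cF_{k+n,\infty}\big\},\\
\beta(n)&=\max_j\,\sup_{t\ge0}E\big|X_j(t)-E(X_j(t)|\cF_{t-n,t+n})\big|,
\end{align*}
and suppose that, with some $\kappa>0$,
\begin{equation}\label{2.1}
\alpha(n)+\beta(n)\le\kappa^{-1}e^{-\kappa n}.
\end{equation}
The functions $q_j$ take nonnegative integer values. There are integers $r\ge1$,
$p\ge0$ and a number $\gamma\in(0,1)$ such that
\begin{align}
q_1(n)&=rn+p,\label{2.2}\\
q_j(n+1)&\ge q_j(n)+n^\gamma &&(2\le j\le\ell,\ n\ge n_0),\label{2.3}\\
q_{j+1}([n^{1-\gamma}])&\ge q_j(n)n^\gamma &&(1\le j<\ell,\ n\ge n_0),\label{2.4}
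\end{align}
where $[\cdot]$ is the integer part. With empty products equal to $1$, write
\[
a_j=EX_j(0),\qquad b=\prod_{j=2}^\ell a_j,\qquad
v=\prod_{j=2}^\ell EX_j^2(0)-b^2,\qquad
R(n)=\prod_{j=1}^\ell X_j(q_j(n))-a_1b,
\]
and let $c(h)=\Cov(X_1(0),X_1(|h|))$. The main theorem of \cite{Ki1} is the
following.

\begin{theorem}\label{thm2.1}
Under \eqref{2.1}--\eqref{2.4}, the sums $N^{-1/2}\sum_{n=0}^NR(n)$ converge in
distribution to the centered normal law with variance
\begin{equation}\label{2.5}
\sigma^2=vEX_1^2(0)+b^2\sigma_1^2,
\end{equation}
where
\begin{equation}\label{2.6}
\sigma_1^2=\lim_{N\to\infty}\frac1NE\Big(\sum_{n=1}^N(X_1(q_1(n))-a_1)\Big)^2
=\sum_{h\in\bbZ}c(rh)
\end{equation}
and the series converges absolutely. We have $\sigma=0$ exactly when either
$X_j(0)=0$ a.s.\ for some $j$, or $\sigma_1=0$ and $X_j(0)=a_j$ a.s.\ for all
$j\ge2$. We have $\sigma_1=0$ exactly when
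\begin{equation}\label{2.7}
X_1(rm+p)-a_1=U^{m+1}X-U^mX\quad\text{a.s.},\qquad m=0,1,\dots,
\end{equation}
for some $X\in L^2(\sigma\{X_1(rm+p),\,m\ge0\})$, where $U$ is the isometry of
this space induced by the shift $m\mapsto m+1$.
\end{theorem}

Condition \eqref{2.4} is a standing assumption in \cite{Ki1}, although the
statement there lists only the first three. It cannot be dropped: if $\ell=3$,
$X_1\equiv1$, $q_2=q_3$ and $X_2=X_3$ consists of independent symmetric signs, then
$R(n)\equiv1$.

Next, add a process $X_0$ with mean $a_0$, bounded by $D$ and included in
\eqref{2.1}. Assume, as is implicit in \cite{Ki1}, that the pair $(X_0,X_1)$ is
stationary, and put $c_{ij}(h)=\Cov(X_i(t+h),X_j(t))$ for $i,j\in\{0,1\}$.

\begin{theorem}\label{thm2.2}
If $r\ge2$, then
$N^{-1/2}\sum_{n=0}^N\big(X_0(n)\prod_{j=1}^\ell X_j(q_j(n))-a_0a_1b\big)$
converges in distribution to the centered normal law with variance
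$\hat\sigma^2=vEX_0^2(0)EX_1^2(0)+b^2\sigma_{01}^2$, where
\begin{align}
\sigma_{01}^2&=\lim_{N\to\infty}\frac1N
E\Big(\sum_{n=1}^N(X_0(n)X_1(q_1(n))-a_0a_1)\Big)^2\nonumber\\
&=\sum_{h\in\bbZ}\Big(c_{00}(h)c_{11}(rh)+a_1^2c_{00}(h)+a_0^2c_{11}(rh)
+\frac2r\,a_0a_1c_{01}(h)\Big).\label{2.8}
\end{align}
\end{theorem}

The series \eqref{2.8} corrects the one printed in the preprint \cite{Ki1}; see
Section \ref{sec6}. Finally, let $W$ be a standard Brownian motion, and let
$\Rightarrow$ denote weak convergence in the Skorokhod space $D[0,1]$.

\begin{theorem}\label{thm2.3}
Under \eqref{2.1}--\eqref{2.4}, the processes
$W_N(u)=N^{-1/2}\sum_{0\le n\le uN}R(n)$ satisfy $W_N\Rightarrow\sigma W$.
\end{theorem}

Theorems \ref{thm2.1} and \ref{thm2.3} are proved together in Sections \ref{sec3}
and \ref{sec4}. Section \ref{sec5} is needed only for Theorem \ref{thm2.2}. Apart
from basic facts on weak convergence \cite{Bi}, we quote only the covariance
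inequality \eqref{3.1} and the classical limit theorems for independent summands.

\section{Splitting estimates}\label{sec3}

Recall that if a real random variable $\xi$ is $\cF_{-\infty,k}$-measurable and
another one $\eta$ is $\cF_{k+s,\infty}$-measurable, then
\begin{equation}\label{3.1}
|\Cov(\xi,\eta)|\le4\alpha(s)\|\xi\|_\infty\|\eta\|_\infty
\end{equation}
(see \cite[Theorem 17.2.1]{IL}). To \emph{localize at scale $s$} will mean to
replace each $X_j(t)$ by $E(X_j(t)|\cF_{t-s,t+s})$. This keeps the bound $D$ and
moves each variable by at most $\beta(s)$ in $L^1$. For example, let $\Pi,\Pi'$ be
products of at most three variables $X_j(t)$ each, with the times in $\Pi'$
exceeding those in $\Pi$ by at least $d$. Localizing at scale $[d/3]$ and using
\eqref{3.1} and \eqref{2.1}, we get
\begin{equation}\label{3.2}
\Cov(\Pi,\Pi')=O(e^{-\kappa d/3}).
\end{equation}
In particular $c(h)$ decays exponentially, which gives \eqref{2.6}.

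For bounded random vectors $Y,Y'$ of equal dimension let
\[
\rho(Y,Y')=\sup_f|Ef(Y)-Ef(Y')|,
\]
where $f$ ranges over real functions which are $1$-Lipschitz for the norm
$|x|_1=\sum_i|x_i|$. This is the Kantorovich distance between the two laws. It is
at most $E|Y-Y'|_1$, and applying an $L$-Lipschitz map to both vectors multiplies
it by at most $L$.

\begin{lemma}\label{lem3.1}
Let $Y=(Y_0,Y_1,\dots,Y_m)$, where $Y_0$ is a random vector, possibly absent, and
$Y_1,\dots,Y_m$ are real. Suppose that every coordinate of $Y$ is a finite linear
combination of the $X_j(t)$, and that the absolute values of all the coefficients
add up to at most $\Lambda$. Suppose also that for each $k\ge1$ the times in $Y_k$
exceed those in $Y_0,\dots,Y_{k-1}$ by at least $3s$. If
$Y^*=(Y_0^*,\dots,Y_m^*)$ consists of independent copies of $Y_0,\dots,Y_m$, then
\[
\rho(Y,Y^*)\le\Lambda\big(8D\alpha(s)+2\beta(s)\big).
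\]
\end{lemma}

\begin{proof}
Let $V$ be $Y$ localized at scale $s$. Take copies $(Y_k^*,V_k^*)$ of the pairs
$(Y_k,V_k)$, independent of each other and of $V$. Both $\rho(Y,V)$ and
$\rho(Y^*,V^*)$ are at most $\Lambda\beta(s)$, so it remains to compare $V$ with
$V^*$.

Let $f$ be $1$-Lipschitz. In $Ef(V)$ exchange $V_k$ for $V_k^*$ in the order
$k=m,m-1,\dots,1$. At step $k$, condition on $V_{k+1}^*,\dots,V_m^*$ and regard $f$
as a function $f(w,y)$ of the values of $V_{<k}=(V_0,\dots,V_{k-1})$ and of $V_k$.
For $|y|\le B_k:=\|V_k\|_\infty$,
\[
f(w,y)=f(w,-B_k)+\int_{-B_k}^{B_k}f'(w,x)\,\bbI_{\{x<y\}}\,dx,
\]
where $f'(w,x)=\limsup_nn(f(w,x+1/n)-f(w,x))$ is Borel and bounded by $1$. Hence
\[
Ef(V_{<k},V_k)-Ef(V_{<k},V_k^*)
=\int_{-B_k}^{B_k}\Cov\big(f'(V_{<k},x),\,\bbI_{\{x<V_k\}}\big)\,dx .
\]
If $t$ is the last time in $Y_0,\dots,Y_{k-1}$, then $V_{<k}$ is
$\cF_{-\infty,t+s}$-measurable and $V_k$ is $\cF_{t+2s,\infty}$-measurable. By
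\eqref{3.1} the step costs at most $8B_k\alpha(s)$, and $\sum_kB_k\le D\Lambda$.
The final vector $(V_0,V_1^*,\dots,V_m^*)$ has the law of $V^*$.
\end{proof}

Let $Z_0,Z_1,\dots$ be i.i.d., independent of all the $X_j$, and distributed as a
product of independent copies of $X_2(0),\dots,X_\ell(0)$. They have mean $b$ and
variance $v$. Set
\[
\zeta(n)=X_1(q_1(n))Z_n-a_1b,\qquad K=K(N)=[N^{1-\gamma}].
\]

\begin{lemma}\label{lem3.2}
As $N\to\infty$, \ $\rho\big((R(n))_{K<n\le N},\,(\zeta(n))_{K<n\le N}\big)\to0$.
\end{lemma}

\begin{proof}
Let $K\ge n_0$. Each entry of the list
\[
q_1(N);\quad q_2(K+1),\dots,q_2(N);\quad\dots;\quad q_\ell(K+1),\dots,q_\ell(N)
\]
exceeds the previous one by at least $K^\gamma$. Within a group this is
\eqref{2.3}, and between groups
$q_{j+1}(K+1)\ge q_{j+1}(K)+K^\gamma\ge q_j(N)+K^\gamma$ by \eqref{2.3} and
\eqref{2.4}. Apply Lemma \ref{lem3.1} with $Y_0=(X_1(q_1(n)))_{K<n\le N}$, with
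the remaining variables $X_j(q_j(n))$ in the listed order as $Y_1,\dots,Y_m$, and
with $\Lambda=\ell N$, $s=[K^\gamma/3]$. By \eqref{2.1}, $\rho(Y,Y^*)\to0$.

The map $(x_{jn})\mapsto(\prod_jx_{jn}-a_1b)_n$, with each $x_{jn}$ first truncated
to $[-D,D]$, is $D^{\ell-1}$-Lipschitz. It sends $Y$ to $(R(n))$ and $Y^*$ to a
vector with the law of $(\zeta(n))$.
\end{proof}

\section{Blocks and the invariance principle}\label{sec4}

The sequence $\zeta$ is bounded, centered and stationary, with
\[
E\zeta(0)\zeta(h)=b^2c(rh)+\bbI_{\{h=0\}}\,vEX_1^2(0).
\]
Summing these covariances gives the variance \eqref{2.5}:
\begin{equation}\label{4.1}
\lim_{n\to\infty}n^{-1}E(\zeta(1)+\dots+\zeta(n))^2=\sigma^2 .
\end{equation}

The invariance principle for such a sequence is classical in nature, but we
include its proof. We use the Donsker--Prokhorov theorem \cite{Pr} in the following
form. Let $\eta_1,\dots,\eta_m$ be i.i.d.\ and centered, with $m$ and their law
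depending on $N$. If $m\to\infty$, $\|\eta_1\|_\infty\to0$ and
$mE\eta_1^2\to\omega^2$, then $\sum_{k\le mu}\eta_k\Rightarrow\omega W(u)$. For
$\omega=0$ this is Kolmogorov's inequality.

Note also that two sequences of vectors whose $\rho$-distance tends to zero have
normalized partial sum processes with the same weak limit, if either has one.
Indeed, weak convergence is tested by bounded Lipschitz functionals, and the
Skorokhod distance between two such paths is at most the $|\cdot|_1$-distance
between the vectors.

\begin{lemma}\label{lem4.1}
$N^{-1/2}\sum_{1\le n\le uN}\zeta(n)\Rightarrow\sigma W(u)$.
\end{lemma}

\begin{proof}
Put $\tau=[N^{1/3}]$, $\theta=[N^{1/4}]$ and $m=[N/(\tau+\theta)]$. Cut
$1,\dots,m(\tau+\theta)$ into blocks of alternating lengths $\tau$ and $\theta$.
Let $A_k$ and $A_k'$ be the sums of $\zeta$ over the $k$th long and the $k$th short
block. Uniformly in $u$,
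\[
\sum_{1\le n\le uN}\zeta(n)=\sum_{k\le mu}A_k+\sum_{k\le mu}A_k'+O(N^{1/3}).
\]
For fixed values of the $Z_n$, each $A_k$ is a constant plus a linear combination
of the $X_1(t)$. So Lemma \ref{lem3.1}, with $\Lambda=D^{\ell-1}N$ and
$s=[\theta/3]$, lets us give each $A_k$ its own independent copy of $X_1$, at a cost
in $\rho$ which tends to zero uniformly in these values. Now average over the
$Z_n$. Different blocks contain different $Z_n$, so the new block sums are i.i.d.\
copies of $A_1$. They are $O(N^{1/3})$, and $mEA_1^2/N\to\sigma^2$ by \eqref{4.1}.
Hence $N^{-1/2}\sum_{k\le mu}A_k\Rightarrow\sigma W(u)$. The same argument applies
to the short blocks, with limit $0$ because $m\theta/N\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2.1} and \ref{thm2.3}]
Lemma \ref{lem4.1}, with $K=o(N)$ in place of $N$, shows that
$N^{-1/2}\max_{k\le K}|\zeta(1)+\dots+\zeta(k)|\to0$ in probability. So that lemma
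also holds for the sums over $K<n\le uN$, and Lemma \ref{lem3.2} yields
\begin{equation}\label{4.2}
N^{-1/2}\sum_{K<n\le uN}R(n)\Rightarrow\sigma W(u).
\end{equation}

The omitted terms are controlled by \eqref{4.2} itself. It shows that
$M(N)/\sqrt N$ is bounded in probability, where
$M(N)=\max_{k\le N}|\sum_{K(N)<n\le k}R(n)|$. Put $N_1=K(N)$ and $N_{i+1}=K(N_i)$,
and fix $d$ with $(1-\gamma)^d<1/2$. Then
\[
\max_{k\le K}\Big|\sum_{n=0}^kR(n)\Big|\le M(N_1)+\dots+M(N_{d-1})+2D^\ell(N_d+1).
\]
This is $o(\sqrt N)$ in probability, since $N_i=o(N)$ and $N_d=o(\sqrt N)$. Theorem
\ref{thm2.3} follows, and $u=1$ gives the convergence in Theorem \ref{thm2.1}.

We turn to the degenerate cases. If $X_1(0)=0$ a.s.\ then $\sigma_1=0$, and if
$X_j(0)=0$ a.s.\ for some $j\ge2$ then $v=b=0$. Either way $\sigma=0$. Otherwise
$EX_1^2(0)>0$ and $v+b^2>0$, so by \eqref{2.5} we have $\sigma=0$ exactly when
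$v=\sigma_1=0$. Since $a_j^2\le EX_j^2(0)\neq0$, the equality $v=0$ means that
$X_j(0)=a_j$ a.s.\ for all $j\ge2$.

The last assertion follows by a standard argument (cf.\ \cite[Theorem
18.2.2]{IL}). Put $\xi_m=X_1(rm+p)-a_1$ and $S_n=\xi_0+\dots+\xi_{n-1}$, so that
\[
ES_n^2=n\sigma_1^2-\sum_{h\in\bbZ}\min(|h|,n)\,c(rh)=n\sigma_1^2+O(1).
\]
If \eqref{2.7} holds, then $S_n$ is bounded in $L^2$ and $\sigma_1=0$. Conversely,
if $\sigma_1=0$, then a subsequence of $-S_n$ has a weak limit $X$. We have
$S_n-US_n=\xi_0-\xi_n$, and $\xi_n\to0$ weakly because $E\xi_n\xi_k\to0$ for each
$k$. Thus $UX-X=\xi_0$, and applying $U^m$ gives \eqref{2.7}.
\end{proof}

\section{Extension to two linear terms}\label{sec5}

We now prove Theorem \ref{thm2.2}. In this section $R(n)$ is the summand of that
theorem, and
\[
Q_n=X_0(n)X_1(q_1(n)),\qquad\zeta(n)=Q_nZ_n-a_0a_1b.
\]
Lemma \ref{lem3.2} holds with the same proof once the variables $X_0(n)$,
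$K<n\le N$, are included in $Y_0$. The terms with $n\le K$ are handled as after
\eqref{4.2}, with the sums over $K(N)<n\le N$ in place of their maxima. Hence it
suffices to establish \eqref{2.8} and to show that
$N^{-1/2}\sum_{K<n\le N}\zeta(n)$ has the stated normal limit.

Define two exponentially decaying sequences by
$\chi(h)=a_0a_1b^2c_{01}(h)$ and
\[
g(h)=b^2\big((c_{00}(h)+a_0^2)(c_{11}(rh)+a_1^2)-a_0^2a_1^2\big)
+\bbI_{\{h=0\}}\,vEX_0^2(0)EX_1^2(0).
\]

\begin{lemma}\label{lem5.1}
We have $\sum_n|E\zeta(n)|<\infty$ and, for $n\le n'$,
\begin{equation}\label{5.1}
\Cov(\zeta(n),\zeta(n'))=g(n'-n)+\chi(n'-q_1(n))+O(e^{-\kappa n/6}).
\end{equation}
The sum of any $o(N)$ of the terms $\zeta(0),\dots,\zeta(N)$ is $o(\sqrt N)$ in
$L^2$. Moreover, \eqref{2.8} holds and
$N^{-1}E(\sum_{n=0}^N\zeta(n))^2\to\hat\sigma^2$.
\end{lemma}

\begin{proof}
By \eqref{3.2}, $EQ_n=a_0a_1+O(e^{-\kappa n/3})$, which gives the first claim. The
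covariance in \eqref{5.1} equals $b^2\Cov(Q_n,Q_{n'})+\bbI_{\{n=n'\}}vEQ_n^2$. We
compute it by \eqref{3.2}, up to errors $O(e^{-\kappa n/6})$.

If $n'\le3n/2$, the times $n,n'$ precede $q_1(n),q_1(n')$ by at least $n/2$. Then
$EQ_nQ_{n'}$ splits into $E[X_0(n)X_0(n')]\,E[X_1(q_1(n))X_1(q_1(n'))]$. This gives
the $g$-term, and the $\chi$-term is within the error. If $n'>3n/2$, the first time
$n$ and the last time $q_1(n')$ are each at least $n/2$ away from the others. Then
$EQ_nQ_{n'}$ splits into $a_0a_1E[X_0(n')X_1(q_1(n))]$. This gives the $\chi$-term,
and the $g$-term is within the error.

For the other claims discard the terms with $n\le N^{1/4}$, whose sum is
$O(N^{1/4})$. The remaining errors in \eqref{5.1} add up to $o(1)$, so the sum of
any $k$ remaining terms has variance $O(k)+o(1)$. For fixed $h$, the number of
remaining pairs $n<n'\le N$ with $n'-q_1(n)=h$ is $N/r+o(N)$, and it never exceeds
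$N$. By dominated convergence,
\[
N^{-1}E\Big(\sum_{n=0}^N\zeta(n)\Big)^2\to
\sum_{h\in\bbZ}g(h)+\frac2r\sum_{h\in\bbZ}\chi(h).
\]
The case $Z_n\equiv1$ gives \eqref{2.8}, and so in general the limit is
$\hat\sigma^2$.
\end{proof}

As in \cite{Ki1}, we use chains of blocks which $q_1$ maps into one another. The
function $x(t)=\log_r(t+p/(r-1))$ satisfies $x(q_1(t))=x(t)+1$. Put $m=[N^{2/3}]$
and define the \emph{cells}
\[
\Delta_\nu=\Big\{t\in\bbZ:\ N^{7/8}<t\le q_1(N),\quad
\frac\nu m\le x(t)<\frac{\nu+1}m-N^{-3/4}\Big\}.
\]
If $n\in\Delta_\nu$ and $n\le N$, then $q_1(n)\in\Delta_{\nu+m}$. On the range of
$t$ in question, $x$ varies by $O(\ln N)$ and
$\mathrm{const}/N\le x'(t)\le2N^{-7/8}$. Therefore each cell has $O(N^{1/3})$
points, and distinct cells are at least $N^{1/8}/2$ apart. The number of $n\le N$
lying in no cell is $O(N^{7/8}+mN^{1/4}\ln N)=o(N)$.

For $0\le k<m$ let $\Gamma_k$ be the set of $n\le N$ lying in some $\Delta_\nu$ with
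$\nu\equiv k\pmod m$, and put
\[
H_k=N^{-1/2}\sum_{n\in\Gamma_k}(\zeta(n)-E\zeta(n)).
\]
We must now exchange vectors rather than numbers, so the integral in Lemma
\ref{lem3.1} gives way to a power series. Such series are also used in \cite{Ki1}.
Here only one short cell is expanded at a time.

\begin{lemma}\label{lem5.2}
For every real $\lambda$, \
$E\exp(i\lambda\sum_kH_k)-\prod_kE\exp(i\lambda H_k)\to0$.
\end{lemma}

\begin{proof}
Replace the vectors $(X_0(t),X_1(t))_{t\in\Delta_\nu}$ by copies independent of each
other and of the $Z_n$, and mark the results by a star. The $H_k^*$ are
independent, since they involve different cells and different $Z_n$. Put
$s=[N^{1/8}/6]$. By \eqref{2.1} it suffices to show that
\begin{equation}\label{5.2}
Ee^{i\lambda H}-Ee^{i\lambda H^*}=O\big(N(\alpha(s)+\beta(s))\big),
\end{equation}
uniformly when $H$ is one of the $H_k$ or their sum.

Condition on the $Z_n$ and localize at scale $s$, at a cost $O(N\beta(s))$. Then
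exchange the cells from the last to the first, as in Lemma \ref{lem3.1}, holding
fixed the copies already introduced. Let $V_e$ be the $O(N^{1/3})$ variables of the
current cell. Each of them enters at most one $Q_n$, whose other factor belongs to
another cell. Thus $\lambda H=A+\sum_eB_eV_e$, where $A$ and the $B_e$ are real
functions of the earlier cells and $|B_e|\le|\lambda|D^\ell N^{-1/2}$. Expand
\[
e^{i\lambda H}=\sum_{d\ge0}\frac{i^d}{d!}\sum_{e_1,\dots,e_d}
\big(e^{iA}B_{e_1}\cdots B_{e_d}\big)\big(V_{e_1}\cdots V_{e_d}\big)
\]
and apply \eqref{3.1} to the real and imaginary parts of each term. The exchange
costs at most $8\alpha(s)\exp(D\sum_e\|B_e\|_\infty)=O(\alpha(s))$. There are $O(N)$
nonempty cells, and \eqref{5.2} follows.
\end{proof}

By Lemma \ref{lem5.1}, the difference between $\sum_kH_k$ and
$N^{-1/2}\sum_{K<n\le N}\zeta(n)$ tends to zero in $L^2$, and
$E(\sum_kH_k)^2\to\hat\sigma^2$. If $n$ and $n'$ lie in different sets $\Gamma_k$,
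then $|n'-n|$ and $|n'-q_1(n)|$ are at least $N^{1/8}/2$. So \eqref{5.1} gives
$\sum_kEH_k^2\to\hat\sigma^2$. The $H_k$ are centered and uniformly
$O(N^{-1/6}\ln N)$. Lindeberg's theorem, applied to independent copies of them,
yields $\prod_kEe^{i\lambda H_k}\to e^{-\hat\sigma^2\lambda^2/2}$. Together with
Lemma \ref{lem5.2} this proves Theorem \ref{thm2.2}. \qed

\section{Concluding remarks}\label{sec6}

Sections \ref{sec3} and \ref{sec4} use less than was assumed. The factor $n^\gamma$
in \eqref{2.4} plays no role. Lemma \ref{lem3.1} was applied with $\Lambda=O(N)$ and
with $s$ of order $N^{\gamma(1-\gamma)}$ or $N^{1/4}$. Beyond this, mixing was
needed only for $\sum_h|hc(h)|<\infty$. Since $\gamma(1-\gamma)\le1/4$, the same
proof gives Theorems \ref{thm2.1} and \ref{thm2.3} whenever
$\alpha(n)+\beta(n)=O(n^{-\mu})$ for some $\mu>1/(\gamma(1-\gamma))$.

One example shows why two statements of the preprint \cite{Ki1} about two linear
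terms have to be amended. Let $\ell=1$ and $q_1(n)=2n$, and let
$X_0(t)=X_1(t)=1+\varepsilon_t$ with independent symmetric signs $\varepsilon_t$.
The summands are $\varepsilon_n\varepsilon_{2n}+\varepsilon_n+\varepsilon_{2n}$, and
their sum over $1\le n\le N$ has variance $3N+2[N/2]$. So $\sigma_{01}^2=4$, in
agreement with \eqref{2.8}, whereas the series in \cite{Ki1} gives $5$. Moreover,
the summands with $N/2<n\le N$ are i.i.d.\ with variance $3$. The limiting
increment over $[1/2,1]$ therefore has variance $3/2$ rather than $2$, and the
Brownian limit of Theorem \ref{thm2.3} does not extend to two linear terms. That the
limit process need not be a Brownian motion in this case was shown in \cite{KV}.

Finally, the chains in Section \ref{sec5} rely on a single map $q_1$ linking the
linear times. For three or more linear terms, a case left open in \cite{Ki1}, we
refer to \cite{KV} and \cite{Ha2}.

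\begin{thebibliography}{Ha2}

\bibitem[Be]{Be} V. Bergelson, Weakly mixing PET, Ergodic Theory Dynam. Systems 7
(1987), 337--349.

\bibitem[BP]{BP} I. Berkes and W. Philipp, Approximation theorems for independent
and weakly dependent random vectors, Ann. Probab. 7 (1979), 29--54.

\bibitem[Bi]{Bi} P. Billingsley, Convergence of Probability Measures, Wiley, New
York, 1968.

\bibitem[Br]{Br} R. C. Bradley, Approximation theorems for strongly mixing random
variables, Michigan Math. J. 30 (1983), 69--81.

\bibitem[DP]{DP} J. Dedecker and C. Prieur, Coupling for $\tau$-dependent sequences
and applications, J. Theoret. Probab. 17 (2004), 861--885.

\bibitem[FK]{FK} M. Fleermann and W. Kirsch, The central limit theorem for weakly
dependent random variables by the moment method, arXiv:2202.04717.

\bibitem[Ha1]{Ha1} Y. Hafouta, Stein's method for nonconventional sums,
arXiv:1704.01094.

\bibitem[Ha2]{Ha2} Y. Hafouta, Nonconventional moderate deviations theorems and
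exponential concentration inequalities, arXiv:1805.00849.

\bibitem[HK]{HK} Y. Hafouta and Yu. Kifer, Nonconventional Limit Theorems and Random
Dynamics, World Scientific, Singapore, 2018.

\bibitem[IL]{IL} I. A. Ibragimov and Yu. V. Linnik, Independent and Stationary
Sequences of Random Variables, Wolters--Noordhoff, Groningen, 1971.

\bibitem[Ki1]{Ki1} Yu. Kifer, From PET to SPLIT, arXiv:0809.4106.

\bibitem[Ki2]{Ki2} Yu. Kifer, Nonconventional limit theorems, Probab. Theory Related
Fields 148 (2010), 71--106.

\bibitem[Ki3]{Ki3} Yu. Kifer, Functional Erd\H os--R\'enyi law of large numbers for
nonconventional sums under weak dependence, arXiv:1608.01851.

\bibitem[KV]{KV} Yu. Kifer and S. R. S. Varadhan, Nonconventional limit theorems in
discrete and continuous time via martingales, Ann. Probab. 42 (2014), 649--688.

\bibitem[Pr]{Pr} Yu. V. Prokhorov, Convergence of random processes and limit
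theorems in probability theory, Theory Probab. Appl. 1 (1956), 157--214.

\bibitem[Ri]{Ri} E. Rio, The functional law of the iterated logarithm for stationary
strongly mixing sequences, Ann. Probab. 23 (1995), 1188--1203.

\end{thebibliography}
\end{document}
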